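\documentclass[manuscript, screen, nonacm]{acmart}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\begin{document}

\title{Online Total Completion Time Scheduling on an Odd Number of Identical Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study deterministic non-preemptive online scheduling with release dates on $m$ identical machines to minimize the total completion time. Schwiegelshohn obtained the competitive ratio $1.546$ for even $m$. For odd $m\geq 3$, no published ratio is below $1.791$, and for small odd $m$, none is below $2$. We analyze an algorithm that works for every $m$: it simulates SRPT on one fast machine and starts the jobs in the order in which they finish there. For a suitable speed of the fast machine, we determine the competitive ratio of this algorithm exactly. It is at most $1.758$ for three machines and $1.695$ for five machines, and it falls below $1.593$ as $m$ grows. This improves the published bounds for every odd $m\geq 3$. It does not improve the bound $1.546$ for even $m$. For the weighted problem on two machines, we raise the lower bound from $1.546$ to $1.67$.
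\end{abstract}

\keywords{Online Algorithms, Total Completion Time, Parallel Identical Machines}

\maketitle

\section{Introduction}
\label{sec:introduction}

We consider $m$ identical machines and jobs that arrive over time. The processing time of a job becomes known at its submission. An online algorithm may postpone the start of a job, but it cannot interrupt or restart a running job. The objective is the sum of the completion times. An algorithm is $c$-competitive if its objective value never exceeds $c$ times that of an optimal offline schedule.

On one machine, the best deterministic ratio is $2$~\cite{HV96,PSW98}. Schwiegelshohn~\cite{Sch22} obtained the optimal ratio $\mathcal{R}_2\approx 1.546$ for two machines and transferred this upper bound to every even $m$ by splitting the machines into two equal groups. His upper bound does not cover odd $m$. For instance, the best ratio for three machines is only known to lie between $1.459$ and $2$.

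\subsection{Our Contribution}
\label{sec:contribution}

We give an algorithm and an analysis that do not depend on the parity of $m$. The algorithm has one parameter, the speed $v\geq m$ of a simulated machine. If $v$ is slightly larger than $m$, then its competitive ratio is exactly
\begin{align}
\label{eq:rho}
\rho & = \frac{(v+1)^m}{(v+1)^m-v^m},
\end{align}
see Theorem~\ref{thm:main} and Table~\ref{tab:ratio}. We obtain a ratio of at most $1.758$ for every $m\geq 3$. To our knowledge, this improves the published bounds for all odd $m\geq 3$ and gives the first deterministic ratios below $2$ for small odd $m\geq 3$.

The proof has two main ingredients. A potential function bounds the extent to which earlier jobs can block the machines. A lower bound on the optimum, obtained by deleting the last jobs of randomly chosen machines, pays for the resulting waiting times.

We also show that no deterministic algorithm for the weighted problem on two machines is $1.67$-competitive. Previously, the optimal ratio for this problem was known to exceed $1.546$~\cite{Sch22}.

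Our results fall short of the optimal ratio for $m\geq 3$, and they do not improve the bound of~\cite{Sch22} for even $m$. Indeed, the ratio of our algorithm exceeds $e/(e-1)>1.58$ for every $v\geq m$. Moreover, for odd $m$ above roughly $120$, a short reduction to the even case is better than our algorithm, see Proposition~\ref{prop:merge}.

\subsection{Related Work}
\label{sec:related}

Phillips, Stein, and Wein~\cite{PSW98} obtained a $2$-competitive algorithm for one machine by starting the jobs in the order of their completion under the Shortest Remaining Processing Time rule (SRPT). Chekuri, Motwani, Natarajan, and Stein~\cite{CMNS01} applied SRPT to a single machine of speed $m$ and proved the ratio $3-\frac1m$ for $m$ machines. Our algorithm follows this design; the contribution lies in the analysis.

Liu and Lu~\cite{LL09} achieved the ratio $2$ for every $m$. Sitters~\cite{Sit10} also used a simulated single machine. His guarantee $(1+1/\sqrt{m})^2\,(3e-2)/(2e-2)$ holds with weights and tends to $1.791$ from above. The constant $e/(e-1)$ that governs our Lemma~\ref{lem:potential} for large $m$ also underlies his bound. Our Lemma~\ref{lem:fast} is a version with release dates of the classical comparison between one machine and $m$ machines by Eastman, Even, and Isaacs~\cite{EEI64}.

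The lower bounds of Vestjens~\cite{Ves97} and Schwiegelshohn~\cite{Sch22} submit many small jobs immediately after the start of a long job. Those of~\cite{Sch22} are $1.459$ for $m=3$, $1.429$ for $m=5$, and about $1.366$ for large $m$. We use the same device in Sections~\ref{sec:pattern} and~\ref{sec:weights}.

\subsection{Outline}
\label{sec:outline}

Section~\ref{sec:notations} introduces the simulated machine. Section~\ref{sec:pattern} describes the job pattern that explains Eq.~\eqref{eq:rho}. In Section~\ref{sec:lower}, we derive lower bounds on the optimal total completion time. Section~\ref{sec:algorithm} contains the algorithm and its analysis, and Section~\ref{sec:weights} treats the weighted problem.

\section{Notations}
\label{sec:notations}

There are $n$ jobs. Job $J_j$ has submission time $r_j\geq 0$ and processing time $p_j>0$, and we write $P=\sum_j p_j$. The start and completion times of $J_j$ are $S_j$ and $C_j$ in the online schedule, and $S_j^*$ and $C_j^*$ in a fixed optimal schedule. We use $(z)_+=\max\{z,0\}$, and $|X|$ denotes the total length of a finite union $X$ of intervals.

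Fix a real number $v\geq m$. The \emph{virtual machine} is a single preemptive machine of speed $v$ that processes all jobs by SRPT. We number the jobs in the order in which they finish on it, and we denote these \emph{virtual completion times} by $e_1<\dots<e_n$. We set $e_0=0$. The remaining work of $J_k$ on the virtual machine at time $t$ is $q_k(t)$, with $q_k(t)=p_k$ before its submission.

We use the following classical property of SRPT~\cite{Sch68}: at every time, SRPT has completed at least as many jobs as any other preemptive schedule on the same machine. Equivalently, $e_k$ is at most the $k$th completion time of any such schedule.

With $\rho$ from Eq.~\eqref{eq:rho}, we put $\lambda=\ln(1+1/v)$ and note that
\begin{align}
\label{eq:lambda}
\ln\frac{\rho}{\rho-1} & = m\lambda .
\end{align}

\section{Key Pattern}
\label{sec:pattern}

Assume that an algorithm starts each job at its virtual completion time whenever a machine is free, and never earlier. The following pattern makes it block all machines until the same time.

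Let $\theta=v/(v+1)$. For $i=1,\dots,m$, job $J_i$ has submission time $1-\theta^{i-1}$ and processing time $\theta^i$. Due to $\theta^{i-1}-\theta^i/v=\theta^i$, we have $e_i=1-\theta^i$. Hence, $J_i$ starts at $1-\theta^i$ and completes at time $1$. From time $e_m=1/\rho$ until time $1$, all machines are busy.

At time $e_m$, we submit $K$ jobs with processing time $K^{-2}$. None of them starts before time $1$, so the online cost is at least $K$. An offline schedule can run the small jobs during $[e_m,e_m+1/K]$ and then start the $m$ long jobs on different machines. Its cost is at most $Ke_m+1+3m$. For $K\to\infty$, we obtain the following lemma.

\begin{lemma}
\label{lem:pattern}
An algorithm with the above property has competitive ratio at least $\rho$.
\end{lemma}

Because $(1+1/v)^m<e$ for $v\geq m$, we always have $\rho>e/(e-1)$.

\section{Lower Bounds}
\label{sec:lower}

This section relates the virtual completion times to the optimal schedule. We begin with an arbitrary subset of the jobs.

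\begin{lemma}
\label{lem:fast}
Let $A$ be a set of $n'$ jobs, and let $g(t)$ be the number of jobs of $A$ that run at time $t$ in the optimal schedule. Then
\begin{align*}
\sum_{k=1}^{n'} e_k & \leq \sum_{J_j\in A} S_j^* + \frac1v\int_0^\infty \frac{g(t)\,(g(t)+1)}{2}\,dt .
\end{align*}
\end{lemma}

\begin{proof}
We construct a preemptive schedule of $A$ on a machine of speed $v$. Job $J_j$ becomes available at time $S_j^*$. Jobs with smaller $C_j^*$ have higher priority, with ties broken in a fixed way, and the machine always processes the available job of highest priority. Let $M_j$ be the completion time of $J_j$ in this schedule. Let $g_j(t)$ count the jobs of $A$ that run at time $t$ in the optimal schedule and have at least the priority of $J_j$.

Let $s$ be the earliest time such that the fast machine works on jobs of at least this priority throughout $[s,M_j]$. Then $s\leq S_j^*$. By the choice of $s$, no job processed in $[s,M_j]$ was available before $s$. The optimal schedule therefore executes all these jobs within $[s,C_j^*]$, and
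\begin{align*}
v\,(M_j-s) & \leq \int_s^{C_j^*} g_j(t)\,dt \leq m\,(S_j^*-s)+\int_{S_j^*}^{C_j^*} g_j(t)\,dt .
\end{align*}
Due to $v\geq m$, this gives $M_j\leq S_j^*+\frac1v\int_{S_j^*}^{C_j^*}g_j(t)\,dt$. For the jobs running at time $t$, the values $g_j(t)$ are $1,2,\dots,g(t)$. Summation over $A$ and the property of SRPT from Section~\ref{sec:notations} prove the claim.
\end{proof}

If $A$ contains all jobs, then $g(t)\leq m$ and $\int g(t)\,dt=P$ yield
\begin{align}
\label{eq:sum_e}
\sum_{k=1}^n e_k & \leq \sum_j S_j^* + \frac{m+1}{2v}\,P .
\end{align}
The next lemma shows that the coefficient of $P$ drops considerably if we omit a random number of the largest virtual completion times.

\begin{lemma}
\label{lem:shift}
We have
\begin{align*}
\frac1m\sum_{i=1}^m\ \sum_{k=1}^{n-i} e_k & \leq \sum_j S_j^*+\frac{m^2-1}{6mv}\,P .
\end{align*}
\end{lemma}

\begin{proof}
We call a job \emph{last} if no job follows it on its machine in the optimal schedule. Choose $i$ uniformly from $\{1,\dots,m\}$ and then choose $i$ machines uniformly at random. Delete the last job of each chosen machine that has one. The set $A$ of remaining jobs has at least $n-i$ elements. Hence, the left side of the claim is at most the expectation of the right side in Lemma~\ref{lem:fast}.

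Let $h(t)$ be the number of last jobs and $f(t)$ the number of other jobs that run at time $t$ in the optimal schedule. A last job is deleted with probability $\frac{m+1}{2m}$, and its start time is at least the total processing time of the other jobs on its machine. Therefore,
\begin{align}
\label{eq:deleted}
\mathbb{E}\sum_{J_j\in A}S_j^* & \leq \sum_j S_j^*-\frac{m+1}{2m}\int_0^\infty f(t)\,dt .
\end{align}

Now fix $t$ and write $g=f+X$, where $X$ counts the running last jobs that are not deleted. One last job survives with probability $\frac{m-1}{2m}$. For $m\geq 2$, two given last jobs both survive with probability
\begin{align*}
\frac1m\sum_{i=1}^m\frac{(m-i)(m-i-1)}{m(m-1)} & = \frac{m-2}{3m}.
\end{align*}
We expand $\frac{g(g+1)}2=\frac{f(f+1)}2+fX+X+\binom X2$ and use $f+h\leq m$:
\begin{align*}
\mathbb{E}\,\frac{g(g+1)}{2}
& = f\left(\frac{f+1}{2}+h\,\frac{m-1}{2m}\right)+h\left(\frac{m-1}{2m}+\frac{(h-1)(m-2)}{6m}\right)
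\leq f\,\frac{m+1}{2}+h\,\frac{m^2-1}{6m}.
\end{align*}
We divide by $v$ and integrate. Since $v\geq m$, the contribution of $f$ is at most the term subtracted in Eq.~\eqref{eq:deleted}. The claim follows from $\int h(t)\,dt\leq P$.
\end{proof}

\section{Algorithm}
\label{sec:algorithm}

\begin{algorithm}[t]
\caption{List Scheduling in Virtual Completion Order}
\label{alg:online}
\begin{algorithmic}[1]
\State simulate SRPT for all submitted jobs on a machine of speed $v$
\For{each job $J_j$, at its virtual completion time $e_j$}
\State select the machine that first finishes its previously assigned jobs
\State assign $J_j$ to this machine and start it as early as possible, but not before $e_j$
\EndFor
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:online} is deterministic and online. Its schedule is feasible because $e_j>r_j$, and its start times satisfy $S_1\leq\dots\leq S_n$. We call $S_j-e_j$ the \emph{waiting time} of $J_j$. The \emph{availability} $x_{i,j}$ of machine $i$ after the assignment of $J_j$ is the maximum of $e_j$ and the completion times of those jobs among $J_1,\dots,J_j$ that are assigned to machine $i$. We set $x_{i,0}=0$.

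\subsection{Arbitrary Number of Machines}
\label{sec:arbitrary}

We state the main result first.

\begin{theorem}
\label{thm:main}
For all $m\geq 1$ and $v\geq m$, Algorithm~\ref{alg:online} guarantees
\begin{align}
\label{eq:main}
\sum_j C_j & \leq \rho\sum_j S_j^*+\left(1+\frac{m+1}{2v}+(\rho-1)\,\frac{m^2-1}{6mv}\right)P .
\end{align}
Its competitive ratio is exactly $\rho$ whenever
\begin{align}
\label{eq:condition}
\frac{m+1}{2}\left(\Big(1+\frac1v\Big)^m-1\right)+\frac{m^2-1}{6m} & \leq v .
\end{align}
\end{theorem}

In view of Eq.~\eqref{eq:sum_e}, it remains to bound the waiting times. The virtual machine hands over work at an average rate of at most $v$. However, it may have done most of the work on a job long before it completes that job. The first lemma lets us keep track of such work. For $j\geq 1$, define
\begin{align*}
\Omega_j & = \bigcup_{k>j}\,[\,q_k(e_j),\,p_k),
\end{align*}
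and let $\Omega_0=\emptyset$.

\begin{lemma}
\label{lem:nested}
For $j\geq 1$, we have $\Omega_j\subseteq[p_j,\infty)$. For $0\leq h<j$, there is a set $N$ with $|N|\leq v\,(e_j-e_h)$ and $[0,p_j)\cup\Omega_j\subseteq\Omega_h\cup N$.
\end{lemma}

\begin{proof}
Let $k>j$, and assume that the virtual machine has worked on $J_k$ before $e_j$. Once SRPT has worked on a job, it does not return to an earlier started job until the former job is complete. Since $J_j$ finishes before $J_k$, it was therefore first processed after $J_k$. At that moment, $p_j$ was at most the remaining work of $J_k$, and $J_k$ is not processed again before $e_j$. Thus, $p_j\leq q_k(e_j)$.

For the second claim, take $N=\bigcup_{k\geq j}[\,q_k(e_j),\,q_k(e_h))$. The lengths of these intervals add up to at most the work that the virtual machine performs in $[e_h,e_j]$.
\end{proof}

The next lemma is the core of the analysis. For $j=m$ and $u=1$, the pattern of Section~\ref{sec:pattern} satisfies it with equality.

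\begin{lemma}
\label{lem:potential}
For every job $J_j$ and every $u>e_j$,
\begin{align}
\label{eq:potential}
\sum_{i=1}^m\left(x_{i,j}-e_j+e_j\cdot\min\Big\{1,\frac{x_{i,j}-e_j}{u-e_j}\Big\}\right) & \leq \frac{u}{\lambda}\,\ln\frac{u}{u-e_j}.
\end{align}
\end{lemma}

\begin{proof}
Fix $u$. For all $j\geq 0$ with $e_j<u$, define
\begin{align*}
\omega_j & = |\Omega_j\cap[0,u-S_j]|, &
Y_j & = \omega_j+\sum_i\big(\min\{x_{i,j},u\}-e_j\big), \\
Z_j & = |\Omega_j|+\sum_i\,(x_{i,j}-e_j), &
\Phi_j & = Z_j+e_j\cdot\frac{Y_j}{u-e_j}.
\end{align*}
Here $\omega_0=0$, and $[0,z]$ is empty for $z<0$. The left side of Eq.~\eqref{eq:potential} is at most $\Phi_j$. We show by induction that $\Phi_j$ is at most the right side. This holds for $\Phi_0=0$.

For $j\geq 1$, let $h<j$ be the largest index with $C_h>e_j$, and let $h=0$ if there is no such index. Write $s=e_h$, $t=e_j$, $\Delta=t-s$, and $y=\Delta/(u-t)$. All jobs with an index strictly between $h$ and $j$ complete by time $t$. Hence, immediately before the assignment of $J_j$, machine $i$ is available at time $\max\{x_{i,h},t\}$. Let $g$ be the number of machines with $x_{i,h}>t$.

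\emph{Passage of time from $s$ to $t$.}
Let $A_i=\min\{x_{i,h},u\}-s$, and add $\omega_h$ to this value for the machine of $J_h$ if $h\geq 1$. Then $Y_h=\sum_i A_i$. Lemma~\ref{lem:nested} gives $\omega_h\leq(u-C_h)_+$ for $h\geq 1$, so $A_i\leq u-s$ holds for every machine. Define
\begin{align*}
Y' & = \omega_h+\sum_i\big(\min\{x_{i,h},u\}-t\big)_+=\sum_i\,(A_i-\Delta)_+ .
\end{align*}
The second equality uses $C_h>t$ if $h\geq 1$. At most $g$ terms of the last sum are positive, and each term satisfies
\begin{align*}
\frac{(A_i-\Delta)_+}{u-t} & \leq \frac{A_i}{u-s}\leq 1 .
\end{align*}
Thus, $Y'/(u-t)$ is at most $Y_h/(u-s)$ and also at most $g$. With $t=s+\Delta$, we obtain
\begin{align}
\label{eq:time}
t\cdot\frac{Y'}{u-t} & \leq s\cdot\frac{Y_h}{u-s}+g\Delta .
\end{align}

\emph{Assignment of $J_j$.}
The assignment raises one availability from $S_j$ to $S_j+p_j$. Let $E=[0,p_j)\cup\Omega_j$. By Lemma~\ref{lem:nested}, this union is disjoint and $E\subseteq\Omega_h\cup N$ with $|N|\leq v\Delta$. Therefore,
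\begin{align}
\label{eq:Z}
Z_j & \leq Z_h-g\Delta-|\Omega_h|+|E|\leq Z_h-g\Delta+v\Delta .
\end{align}
Moreover, $S_j\geq t$, and $S_j\geq S_h$ if $h\geq 1$. This yields
\begin{align}
\label{eq:Y}
Y_j & = Y'-\omega_h+|E\cap[0,u-S_j]|\leq Y'+|N\cap[0,u-S_j]|\leq Y'+\min\{v\Delta,u-t\}.
\end{align}
Equations~\eqref{eq:time}, \eqref{eq:Z}, and~\eqref{eq:Y} give $\Phi_j\leq\Phi_h+v\Delta+t\min\{1,vy\}$.

\emph{Bound on the increase.}
Since $1+y=(u-s)/(u-t)$, the induction is complete once we have shown
\begin{align}
\label{eq:step}
vy\,(u-t)+t\min\{1,vy\} & \leq \frac u\lambda\,\ln(1+y)
\qquad\text{for } 0\leq y\leq y_1=\frac{t}{u-t}.
\end{align}
The right side is concave in $y$. The left side is affine for $y\leq 1/v$ and for $y\geq 1/v$. Equality holds at $y=0$ and at $y=1/v$. Hence, it remains to check $y=y_1$ in the case $y_1>1/v$. In this case, $z=t/u$ exceeds $1/(v+1)$, and Eq.~\eqref{eq:step} reads $(v+1)\lambda\leq-\ln(1-z)/z$. This is true because the right side increases with $z$ and equals $(v+1)\lambda$ at $z=1/(v+1)$.
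\end{proof}

We apply Lemma~\ref{lem:potential} twice, first to a single job and then to a block of consecutive jobs.

\begin{lemma}
\label{lem:single}
Every job satisfies $S_j\leq\rho\,e_j$.
\end{lemma}

\begin{proof}
Assume $S_j>e_j$ and choose $u=S_j$. As the algorithm selects the earliest machine, we have $x_{i,j}\geq u$ for all $i$. The left side of Eq.~\eqref{eq:potential} is then at least $mu$. Thus, $\ln\frac{u}{u-e_j}\geq m\lambda$, and Eq.~\eqref{eq:lambda} gives $u\leq\rho\,e_j$.
\end{proof}

\begin{lemma}
\label{lem:block}
For $k\geq 0$ and $1\leq l\leq\min\{m,n-k\}$, we have
\begin{align*}
\sum_{j=k+1}^{k+l}(S_j-e_j) & \leq l\,(\rho-1)\,e_k .
\end{align*}
\end{lemma}

\begin{proof}
The first $m$ jobs do not wait, so assume $k\geq 1$. Let $t=e_k$, and let $x_1\leq\dots\leq x_m$ be the availabilities after the assignment of $J_k$. Among the $i$ earliest machines, at least one receives none of the jobs $J_{k+1},\dots,J_{k+i-1}$. Hence, $S_{k+i}\leq\max\{e_{k+i},x_i\}$.

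If $J_{k+i}$ waits, then $S_{k+i}\leq x_i$. Its waiting time is at most $x_i-t$ due to $e_{k+i}\geq t$, and at most $(1-1/\rho)\,x_i$ due to Lemma~\ref{lem:single}. In every case, the waiting time is therefore at most
\begin{align*}
d_i & = \min\Big\{x_i-t,\ \Big(1-\frac1\rho\Big)x_i\Big\}
= \Big(1-\frac1\rho\Big)\left(x_i-t+t\cdot\min\Big\{1,\frac{x_i-t}{\rho t-t}\Big\}\right).
\end{align*}
The second equality follows by distinguishing $x_i\leq\rho t$ and $x_i>\rho t$. Lemma~\ref{lem:potential} with $u=\rho t$ and Eq.~\eqref{eq:lambda} yield $\sum_{i=1}^m d_i\leq m(\rho-1)t$. Since $d_1\leq\dots\leq d_m$, the first $l$ values add up to at most $l(\rho-1)t$.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\varphi$ uniformly from $\{0,\dots,m-1\}$, and cut the job sequence after every index $k\equiv\varphi\pmod m$. Each resulting block has at most $m$ jobs. For job $J_j$, let $k(j)$ be the largest integer below $j$ that is congruent to $\varphi$, and put $e_k=0$ for $k<0$. Lemma~\ref{lem:block}, applied to every block, gives
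\begin{align*}
\sum_j(S_j-e_j) & \leq (\rho-1)\sum_j e_{k(j)} .
\end{align*}
The difference $j-k(j)$ is uniformly distributed on $\{1,\dots,m\}$. We take expectations and apply Lemma~\ref{lem:shift}:
\begin{align*}
\sum_j(S_j-e_j) & \leq \frac{\rho-1}{m}\sum_{i=1}^m\sum_{k=1}^{n-i}e_k
\leq(\rho-1)\left(\sum_jS_j^*+\frac{m^2-1}{6mv}\,P\right).
\end{align*}
Adding Eq.~\eqref{eq:sum_e} and $P$ proves Eq.~\eqref{eq:main}.

Because $1/(\rho-1)=(1+1/v)^m-1$, Eq.~\eqref{eq:condition} says that the coefficient of $P$ in Eq.~\eqref{eq:main} is at most $\rho$. In this case, $\sum_jC_j^*=\sum_jS_j^*+P$ shows that the algorithm is $\rho$-competitive. Lemma~\ref{lem:pattern} provides the matching lower bound.
\end{proof}

Table~\ref{tab:ratio} lists speeds that satisfy Eq.~\eqref{eq:condition}. For $m=v=1$, we recover the optimal ratio $2$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
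\hline
$m$ & 1 & 3 & 5 & 7 & 9 & 11 & 21 & $m\to\infty$ \\ \hline
$v$ & 1 & 3.087 & 5.121 & 7.15 & 9.175 & 11.2 & 21.31 & $1.0111\,m$ \\
$\rho$ & 2 & 1.758 & 1.695 & 1.667 & 1.651 & 1.641 & 1.618 & 1.593 \\
\hline
\end{tabular}
\end{center}
\caption{\label{tab:ratio} Speed $v$ and competitive ratio $\rho$ of Algorithm~\ref{alg:online}, rounded up}
\end{table}

\begin{corollary}
\label{cor:all}
For every $m\geq 3$, there is a deterministic $1.758$-competitive algorithm.
\end{corollary}

\begin{proof}
For $m=3$, take $v=3.087$. For $m\geq 4$, take $v=m$. Since $(1+1/m)^m$ increases with $m$, we have $\rho-1\leq 256/369<0.694$. The coefficient of $P$ in Eq.~\eqref{eq:main} is then at most $1+0.625+0.694/6<1.741$.
\end{proof}

\subsection{Environments with Many Machines}
\label{sec:many}

For large odd $m$, it is better to leave one machine unused. We rely here, and only here, on the result of Schwiegelshohn~\cite{Sch22} that there is a deterministic $\mathcal{R}_2$-competitive algorithm for every even number of machines, with $\mathcal{R}_2\approx 1.5461$.

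\begin{proposition}
\label{prop:merge}
For odd $m\geq 3$, there is a deterministic $(1+4/m)\,\mathcal{R}_2$-competitive algorithm.
\end{proposition}

\begin{proof}
We run the algorithm of~\cite{Sch22} on $m-1$ machines. It suffices to show that removing one machine increases the optimum by a factor of at most $1+4/m$.

The two machines with the smallest cost in the optimal schedule account for at most a fraction $2/m$ of the optimum. We execute their jobs on a single machine, as early as possible and in the order of their optimal completion times. Job $J_j$ and its predecessors are submitted by time $C_j^*$ and have total processing time at most $2C_j^*$. Thus, $J_j$ completes by $3C_j^*$, and the cost grows by at most a fraction $4/m$.
\end{proof}

\section{Total Weighted Completion Time}
\label{sec:weights}

We now give each job a positive weight and minimize the weighted sum of the completion times. The separation in~\cite{Sch22} submits one heavy job after the start of a long job. Submitting two heavy jobs of a suitable length gives a considerably larger bound.

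\begin{theorem}
\label{thm:weights}
No deterministic online algorithm for the total weighted completion time on two identical machines is $1.67$-competitive.
\end{theorem}

\begin{proof}
Assume that an algorithm is $R$-competitive with $R=1.67$. We repeatedly use the following observation. If, after a start at time $t$, both machines are busy until at least $z$, then $z\leq Rt$. Otherwise, the adversary submits a sufficiently short and heavy job immediately after $t$.

The adversary first submits two jobs with unit processing time and unit weight at time $0$. Let $t_1\leq t_2$ be their start times in the absence of further jobs, and let $x=1+t_1$. Competitiveness requires $t_1+t_2\leq 2R-2$. The observation gives $t_2\geq x/R$ if $t_2<x$, and this inequality is trivial otherwise. Hence,
\begin{align}
\label{eq:x_upper}
x & \leq \frac{R\,(2R-1)}{R+1}<1.464 .
\end{align}
In particular, $t_1<0.464<x/R\leq t_2$.

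At time $t_1+\varepsilon<t_2$, the adversary now submits two jobs with processing time $p=x\,(R-1)/R$ and weight $W$. Let $s$ be the earlier of their start times. If $s<x/R$, then both machines are busy until $s+p$, because $s+p<x$. Since $s+p>Rs$, this contradicts the observation. Thus, $s\geq x/R$, and the first heavy job completes no earlier than $x$. The other heavy job cannot start before $x$, so the online cost is at least $W(2x+p)$.

An offline schedule starts both heavy jobs at their submission and has cost at most $2W(t_1+\varepsilon+p)+O(1)$. Letting $W\to\infty$ and $\varepsilon\to 0$, we obtain $2x+p\leq 2R\,(x-1+p)$. Substituting $p$ yields
\begin{align*}
x & \geq \frac{2R^2}{(R-1)(4R-1)}>1.465,
\end{align*}
which contradicts Eq.~\eqref{eq:x_upper}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CMNS01}
C.~Chekuri, R.~Motwani, B.~Natarajan, and C.~Stein. 2001.
Approximation techniques for average completion time scheduling.
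\emph{SIAM J. Comput.} 31, 146--166.

\bibitem{EEI64}
W.~L. Eastman, S.~Even, and I.~M. Isaacs. 1964.
Bounds for the optimal scheduling of $n$ jobs on $m$ processors.
\emph{Management Science} 11, 268--279.

\bibitem{HV96}
J.~A. Hoogeveen and A.~P.~A. Vestjens. 1996.
Optimal on-line algorithms for single-machine scheduling.
In \emph{Proc. IPCO}, 404--414.

\bibitem{LL09}
P.~Liu and X.~Lu. 2009.
On-line scheduling of parallel machines to minimize total completion times.
\emph{Computers \& Operations Research} 36, 2647--2652.

\bibitem{PSW98}
C.~Phillips, C.~Stein, and J.~Wein. 1998.
Minimizing average completion time in the presence of release dates.
\emph{Mathematical Programming} 82, 199--223.

\bibitem{Sch68}
L.~Schrage. 1968.
A proof of the optimality of the shortest remaining processing time discipline.
\emph{Operations Research} 16, 687--690.

\bibitem{Sch22}
U.~Schwiegelshohn. 2022.
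Online total completion time scheduling on parallel identical machines.
arXiv preprint.

\bibitem{Sit10}
R.~Sitters. 2010.
Efficient algorithms for average completion time scheduling.
In \emph{Proc. IPCO}, 411--423.

\bibitem{Ves97}
A.~P.~A. Vestjens. 1997.
\emph{On-line Machine Scheduling}.
Ph.D. thesis, Eindhoven University of Technology.

\end{thebibliography}

\end{document}
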